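\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large\bf Closed Osp(3/2) structure in the canonical formulation\\[2mm]
of $N=3$ chiral supergravity}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Ashtekar formulation of $N=3$ chiral supergravity (SUGRA), the spin-1/2 field is known to prevent the Gauss, SU(2) gauge and right-handed SUSY constraints from closing into Osp(3/2). We find the Hamiltonian and vector constraints of this theory and prove that the complete constraint algebra closes. After one constraint is redefined, the algebra contains Osp(2/2) exactly. We then show that the momentum of the spin-1/2 field can be gauged away, provided that the Maxwell momenta avoid a set of complex codimension five. The resulting system has the same gauge orbits and symplectic structure as the original one. Its only canonical variables are an Osp(3/2) connection and its momentum, and its Gauss law is polynomial and closes exactly into Osp(3/2). This system is the canonical form of the two-form action of Kadoyoshi and Nojiri, which is thereby identified with a partial gauge fixing of complex $N=3$ SUGRA. We also give a formal Chern-Simons solution of all the quantum constraints.
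\end{abstract}

\section{Introduction}

The Ashtekar canonical formulation (ACF) \cite{AA} describes general relativity on the phase space of a gauge theory, and this description underlies loop quantum gravity. In supergravity (SUGRA) one hopes to absorb half of the local supersymmetry (SUSY) into the gauge group. The questions to be answered for each $N$ are
\begin{enumerate}
\item[(a)] whether the complete set of constraints closes under the Poisson bracket,
\item[(b)] whether the Gauss, internal gauge and right-handed SUSY constraints combine into the polynomial Gauss law of a graded algebra,
\item[(c)] whether the quantum constraints admit exact solutions.
\end{enumerate}

The theories with $N\le2$ are well understood. Their ACF was obtained in \cite{Ja,KS,TS}. The graded algebra is Osp(1/2) for $N=1$ \cite{Fu,UGOP} and Osp(2/2) for $N=2$ \cite{Ez,TS}. Both theories are constrained BF theories \cite{Ez}, and the exponential of the graded Chern-Simons form extends the Kodama state \cite{Ko} to them \cite{UGOP,Sa,Ez,TS}. More recently the same symmetry has been derived geometrically, again for $N=1,2$, by Eder and Sahlmann \cite{ES}.

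For $N=3$, where a spin-1/2 field first appears, two separate results are available. Tsuda \cite{Ts} derived the Gauss, SU(2) gauge and SUSY constraints from a chiral Lagrangian equivalent to the standard gauged theory \cite{FD}. He found the structure constants of Osp(3/2) in their brackets, together with a term proportional to the left-handed SUSY constraint which spoils the closure. Both SUSY constraints are polynomial there only after a rescaling, and (a) and (c) were left open. Earlier, Kadoyoshi and Nojiri \cite{KN} had proposed a two-form action which is Osp(3/2) invariant by construction. That action has no kinetic term for a spin-1/2 field, and one of its constraints removes components of a Rarita-Schwinger field. Neither a canonical analysis nor a proof of equivalence with the standard theory is given in \cite{KN}, and we know of no later one.

In this paper we start from the constraints of \cite{Ts} and prove the following.
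\begin{enumerate}
\item[(i)] Together with the Hamiltonian and vector constraints, which we construct, they form a first-class system on the whole phase space.
\item[(ii)] This system contains an exact Osp(2/2) algebra, with field-independent structure constants, on the whole phase space.
\item[(iii)] For an open and dense class of fields, which we call regular, the theory is equivalent to a pure Osp(3/2) gauge system with an exactly closing, polynomial Gauss law. This system is the ACF of the action of \cite{KN}.
\end{enumerate}
We also answer (c) at the formal level of \cite{UGOP,TS}. Our main tool is to regard the graded momentum as a quadratic polynomial in auxiliary variables, so that closure becomes a question of divisibility. The merging of a spinor index and an O($N$) index into one Osp($N$/2) index is familiar from self-dual SUGRA \cite{Si}, and the multiplet $\Psi$ used below is that of \cite{KN}. In pure gravity, the constraints were written in terms of such a field in \cite{CJD,Re}.

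The plan is as follows. In Sec.2 the constraints are expressed in graded variables. We prove (i) and (ii) in Sec.3, and (iii) in Sec.4. The Chern-Simons solution is given in Sec.5, and Sec.6 contains our conclusions.

\section{Constraints in terms of graded variables}

In this section we recall the constraints of \cite{Ts} and put them into a form suited to the calculation of brackets. We take space to be a closed oriented three-manifold $\Sigma$ and all bundles to be trivial. Fields are smooth and take values in a complex Grassmann algebra with an arbitrary finite number of generators; the numerical part of a field is called its body. As in \cite{Ts}, no reality conditions are imposed. The kinetic term is%
\footnote{Spatial indices are $a,b,c$, local SU(2) indices are $i,j,k$ and internal O(3) indices are $I,J,K$. Spinor indices are moved by $u^A=\epsilon^{AB}u_B$ and $u_B=u^A\epsilon_{AB}$. We write $uv=u^Av_A$ and $u\tau_iv=u^A\tau_{iA}{}^Bv_B$, where $\tau_i$ are the Pauli matrices. They obey the Fierz identity $\tau_{iA}{}^B\tau_{iC}{}^D=2\delta_A^D\delta_C^B-\delta_A^B\delta_C^D$. Our $P$, $p$, $\pi$ and $\Delta$ are $\tilde\pi^{(I)}{}_A{}^a$, ${}^+\tilde\pi^{(I)a}$, $\tilde\pi_A$ and $E^2$ of \cite{Ts}. Integrals are over $\Sigma$ unless otherwise stated.}
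\begin{equation}
\dot\cA^i_aE^a_i+\dot\psi^I_aP^{Ia}+\dot A^I_ap^{Ia}+\dot\chi\pi .
\label{kin}
\end{equation}
We assume that the body of $\Delta=\det E^a_i$ vanishes nowhere. The inverse of $E^a_i$ is denoted by $e^i_a$, and $e_a=e^i_a\tau_i$.

Let $\fg$ be the algebra of triples $X=(\alpha^i,\mu^{IA},\gamma^I)$, with $\mu$ Grassmann odd, whose bracket has the components
\begin{align}
[X,X']^i&=i\epsilon_{ijk}\alpha^j\alpha'^k+\sqrt2\,\lambda\,\mu^I\tau_i\mu'^I,\nonumber\\
[X,X']^{IA}&=-\tfrac12\alpha^i(\mu'^I\tau_i)^A+\lambda\epsilon^{IJK}\gamma^J\mu'^{KA}-(X\leftrightarrow X'),\nonumber\\
[X,X']^I&=\epsilon^{IJK}\big(\lambda\gamma^J\gamma'^K-\tfrac1{\sqrt2}\mu^J\mu'^K\big).
\label{alg}
\end{align}
Here $\lambda$ is the gauge coupling. For $\lambda\ne0$ this is Osp(3/2). Our derivations in Secs.2--4 also hold for $\lambda=0$, where $\fg$ is a contraction of it. The graded connection is $\bA_a=(\cA^i_a,\psi^{IA}_a,A^I_a)$, and we put
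\begin{gather}
\bF_{ab}=\partial_a\bA_b-\partial_b\bA_a+[\bA_a,\bA_b],\qquad
\bB^a=\tfrac12\epsilon^{abc}\bF_{bc},\nonumber\\
K^a=\bB^a+\big(2i\lambda^2E^a_i,\ -\tfrac{i\lambda}{\sqrt2}P^{IAa},\ \tfrac i2p^{Ia}\big).
\label{K}
\end{gather}
The Gauss, SU(2) gauge, right-handed SUSY and left-handed SUSY constraints are then
\begin{align}
G_i&=\partial_aE^a_i+i\epsilon_{ijk}\cA^j_aE^a_k-\tfrac12\psi^I_a\tau_iP^{Ia}-\tfrac12\chi\tau_i\pi,\label{G}\\
g^I&=\partial_ap^{Ia}+\lambda\epsilon^{IJK}(A^J_ap^{Ka}+\psi^J_aP^{Ka}),\label{g}\\
R^I&=\partial_aP^{Ia}+\tfrac12\cA^i_a\tau_iP^{Ia}+\lambda\epsilon^{IJK}A^J_aP^{Ka}\nonumber\\
&\quad+\sqrt2\,\lambda E^a_i\tau_i\psi^I_a-\tfrac1{\sqrt2}\epsilon^{IJK}\psi^J_ap^{Ka}-i\phi^I\pi,\label{R}\\
L^I_A&=e_{aAB}\hat K^{IBa},\label{L}
\end{align}
where $R^I$ has a lower spinor index, $\phi^I=\phi^I_i\tau_i$, and
\begin{align}
\phi^I_i&=e^i_a\big(K^{Ia}-\tfrac i2\chi P^{Ia}\big),\label{phi}\\
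\hat K^{IBa}&=K^{IBa}-\tfrac i2p^{Ia}\chi^B+\tfrac1{\sqrt2}\epsilon^{IJK}(\phi^KP^{Ja})^B .\label{Khat}
\end{align}
These are Eqs.(4.9)--(4.12) of \cite{Ts}, the last one divided by $i\sqrt2\Delta$.%
\footnote{To compare, insert $\sigma_i=i\tau_i/\sqrt2$ \cite{TS} and use $\epsilon_{abc}E^a_iE^b_j\sigma_i\sigma_j=-i\Delta e_c$. The quantity $\Phi^a$ of \cite{Ts}, with its internal index restored, is $2E^a_i\phi^I_i$.}
By $N=3$ chiral SUGRA we mean the constrained system which they generate. As is usual in canonical SUGRA \cite{Te}, the Hamiltonian and vector constraints will be obtained from the bracket of the two SUSY constraints.

Let us now introduce a commuting spinor $y^A$ and three anticommuting variables $\theta^I$. We denote by $\cP_n$ the Grassmann-even polynomials in $(y,\theta)$ which are homogeneous of degree $n$. They commute with each other, so ordinary vector algebra applies to them. The degree in $\theta$ alone is called the level, and $f_{(k)}$ is the level-$k$ part of $f$. We put
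\begin{equation}
s_i=\tfrac1{\sqrt2}\tau_{iAB}y^Ay^B,\qquad
t^I=\tfrac12\epsilon^{IJK}\theta^J\theta^K,\qquad
\Theta=\theta^1\theta^2\theta^3 .
\end{equation}
The Fierz identity gives
\begin{equation}
s_i\,u\tau_iv=\sqrt2\,(yu)(yv),\qquad s_i\,y\tau_i=0,\qquad s_is_i=0,
\label{Fierz}
\end{equation}
and multiplying the second relation by a Pauli matrix gives $\epsilon_{ijk}(y\tau_j)s_k=is_iy$.

We identify $\cP_2$ with the dual of $\fg$ by
\begin{equation}
f=u_is_i+\theta^I\,yv^I+w^It^I,\qquad
\la X,f\ra=\alpha^iu_i+\mu^Iv^I+\gamma^Iw^I .
\end{equation}
The algebra $\fg$ is represented on all polynomials by the derivations
\begin{equation}
X\cdot y^A=\tfrac12\alpha^i(y\tau_i)^A-\lambda\theta^I\mu^{IA},\qquad
X\cdot\theta^I=-\tfrac1{\sqrt2}\,y\mu^I-\lambda\epsilon^{IJK}\gamma^J\theta^K .
\label{der}
\end{equation}
By Eq.(\ref{Fierz}), the components of $X\cdot f$ for $f\in\cP_2$ are
\begin{align}
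\delta u_i&=i\epsilon_{ijk}\alpha^ju_k-\tfrac12\mu^I\tau_iv^I,\qquad
\delta w^I=\lambda\epsilon^{IJK}(\gamma^Jw^K+\mu^Jv^K),\nonumber\\
\delta v^I&=\tfrac12\alpha^i\tau_iv^I+\lambda\epsilon^{IJK}\gamma^Jv^K+\sqrt2\,\lambda u_i\tau_i\mu^I-\tfrac1{\sqrt2}\epsilon^{IJK}\mu^Jw^K .
\label{coad}
\end{align}
This is the coadjoint action, $\la X',X\cdot f\ra=-\la[X,X'],f\ra$. The map $\kappa:\cP_2\to\fg$ given by
\begin{equation}
\kappa f=\big(2i\lambda^2u_i,\ -\tfrac{i\lambda}{\sqrt2}v^{IA},\ \tfrac i2w^I\big)
\end{equation}
is symmetric, $\la\kappa f,h\ra=\la\kappa h,f\ra$. It is also invariant, since Eq.(\ref{coad}) gives $\la\kappa f,X\cdot f\ra=0$. The momenta are assembled into
\begin{equation}
\bE^a=E^a_is_i+\theta^I\,yP^{Ia}+p^{Ia}t^I\in\cP_2,\qquad
\Pi=-2i\,\Theta\,y\pi\in U,
\end{equation}
where $U$ is the level-3 part of $\cP_4$. Then $K^a=\bB^a+\kappa\bE^a$. The derivative $D_a$ is $\partial_a+\bA_a\cdot$ on polynomials and $\partial_a+[\bA_a,\ ]$ on $\fg$.

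We shall need two elementary facts about $\bE^a_{(0)}=E^a_is_i$. Both follow because an invertible matrix acting on the index $a$ brings $\bE^a_{(0)}$ to the monomials $(y^1)^2,\,y^1y^2,\,(y^2)^2$.
\begin{enumerate}
\item[(A)] For $k=0,1,2$, the map $\xi_a\mapsto\xi_a\bE^a_{(0)}$ sends level-$k$ triples in $\cP_2$ onto the level-$k$ part of $\cP_4$. Its kernel therefore has $9-5=4$, $18-12=6$ and $9-9=0$ components, respectively. By Eq.(\ref{Fierz}) the kernels for $k=0$ and $k=1$ consist of
\begin{equation}
n_a=Ne^i_as_i+\epsilon_{abc}N^b\bE^c_{(0)}
\qquad{\rm and}\qquad
\eta_a(\beta)=\theta^I\,ye_a\beta^I .
\label{ker}
\end{equation}
\item[(B)] If $\Xi^a\in\cP_4$ has level $k$ and $\epsilon_{abc}\Xi^b\bE^c_{(0)}=0$, then $\Xi^a=\Lambda\bE^a_{(0)}$ with $\Lambda\in\cP_2$ of level $k$. In particular $\Xi^a=0$ for $k=3$. Indeed, in the monomial basis $\Xi^1(y^2)^2=\Xi^3(y^1)^2$, so $(y^1)^2$ divides $\Xi^1$, and the quotient is $\Lambda$.
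\end{enumerate}

Finally, we regard the spin-1/2 field as one component of a linear functional $\Psi$ on $\cP_4$,
\begin{align}
\Psi(s_is_j)&=W_{ij},&\Psi(s_i\theta^I\,yv^I)&=\omega^{IABC}\tau_{iAB}v^I_C,\nonumber\\
\Psi(s_it^I)&=\phi^I_i,&\Psi(\Theta\,yv)&=\tfrac i2\chi v .
\label{Psi}
\end{align}
Here $W$ is symmetric and traceless, and $\omega$ is symmetric in $ABC$. Note that $\Psi(\Pi)=\chi\pi$. We define $\Psi f\in\fg$ by $\la\Psi f,h\ra=\Psi(fh)$, which gives
\begin{align}
(\Psi f)^i&=W_{ij}u_j+\omega^{IABC}\tau_{iAB}v^I_C+\phi^I_iw^I,\nonumber\\
(\Psi f)^{IC}&=\omega^{IABC}\tau_{iAB}u_i-\tfrac1{\sqrt2}\epsilon^{IJK}(\phi^Kv^J)^C+\tfrac i2w^I\chi^C,\nonumber\\
(\Psi f)^I&=\phi^I_iu_i+\tfrac i2\chi v^I .
\label{Psif}
\end{align}
Until the end of Sec.3 we take $\phi$ from Eq.(\ref{phi}), $W=0$ and $\omega^{IABC}=-\frac12e_a^{(AB}\hat K^{|I|C)a}$. Let
\begin{equation}
M^a=K^a-\Psi\bE^a .
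\end{equation}
Then $M^{Ia}=0$ and $M^{ICa}=\hat K^{ICa}-\omega^{IABC}\tau_{iAB}E^a_i$. Our choice of $\omega$ removes the totally symmetric part of $e_a^{AB}M^{ICa}$, and the remaining trace is $L^I$. Hence
\begin{equation}
M^{Ia}=0,\qquad M^{ICa}=-\tfrac13E^a_i(\tau_iL^I)^C,\qquad
\la M^a,\eta_a(\beta)\ra=\beta^IL^I .
\label{M}
\end{equation}
Moreover, Eq.(\ref{der}) gives
\begin{equation}
(X\cdot\Pi)_{(2)}=i\,t^Is_i\,\mu^I\tau_i\pi,\qquad
\Psi(X\cdot\Pi)=\tfrac12\alpha^i\chi\tau_i\pi+i\mu^I\phi^I\pi .
\label{XPi}
\end{equation}
Comparing Eqs.(\ref{coad}) and (\ref{XPi}) with Eqs.(\ref{G})--(\ref{R}), we arrive at
\begin{equation}
\cG[X]:=\int(\alpha^iG_i+\mu^IR^I+\gamma^Ig^I)
=\int\big[\la X,D_a\bE^a\ra-\Psi(X\cdot\Pi)\big].
\label{GX}
\end{equation}

\section{Closure of the constraint algebra}

In this section we calculate all the brackets among Eqs.(\ref{G})--(\ref{L}) at once, and then deduce the closure of the complete algebra. Let $\cI_0$ be the set of integrals of $G,g,R,L$ multiplied by local coefficients. By this we mean polynomials in $\Delta^{-1}$, the fields, the smearing functions and their derivatives. By the Leibniz rule it is enough to calculate brackets with field-independent smearing functions.

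Given such functions $X$ and $\beta$, define $\xi_a\in\cP_2$ by
\begin{equation}
\xi_{a(0)}=0,\qquad\xi_{a(1)}=\eta_a(\beta),\qquad
\nu:=X\cdot\Pi+\xi_a\bE^a\in U .
\label{xi}
\end{equation}
By (A), $\nu$ has no part of level 0 or 1, and the vanishing of its level-2 part fixes $\xi_{a(2)}$ uniquely. With $L[\beta]=\int\beta^IL^I$, Eqs.(\ref{M}) and (\ref{GX}) give
\begin{equation}
C:=\cG[X]+L[\beta]=\int\big[\la X,D_a\bE^a\ra+\la K^a,\xi_a\ra-\Psi(\nu)\big].
\label{C}
\end{equation}
Since $\nu\in U$, the last term contains only the component $\chi$ of $\Psi$. Thus $\phi$ and $\omega$ need not be varied. The variation of the field-dependent $\xi_a$ contributes $\la M^a,\delta\xi_a\ra$ to $\delta C$. By Eq.(\ref{M}) this is linear in $L$, and it vanishes if $\beta=0$. We use $\simeq$ for equality up to such terms. The transformation $\delta=\{\ ,C\}$ is then
\begin{align}
\delta\bA_a&\simeq-D_aX+(\kappa-\Psi)\xi_a,&
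\delta\bE^a&\simeq X\cdot\bE^a-\epsilon^{abc}D_b\xi_c,\nonumber\\
\delta\chi&=-\tfrac12\alpha^i\chi\tau_i-i\mu^I\phi^I,&
\delta\Pi&=\nu .
\label{flow}
\end{align}

For a second constraint $C'$ of the same kind, Eqs.(\ref{flow}) and (\ref{XPi}) give
\begin{align}
\{C,C'\}\simeq\int\big[&\la D_aX'-(\kappa-\Psi)\xi'_a,\ X\cdot\bE^a-\epsilon^{abc}D_b\xi_c\ra\nonumber\\
&+\Psi(X'\cdot\nu)\big]-(C\leftrightarrow C').
\end{align}
Let us put
\begin{equation}
\zeta_a=X\cdot\xi'_a-X'\cdot\xi_a,\qquad\Xi^a=\epsilon^{abc}\xi_b\xi'_c .
\end{equation}
After antisymmetrization and partial integration, the terms of the integrand become
\begin{align}
\la D_aX',X\cdot\bE^a\ra&\to\la[X,X'],D_a\bE^a\ra,\nonumber\\
-\epsilon^{abc}\la D_aX',D_b\xi_c\ra-\la\kappa\xi'_a,X\cdot\bE^a\ra&\to\la K^a,\zeta_a\ra,\nonumber\\
\Psi\big(\xi'_a(X\cdot\bE^a)+X'\cdot\nu\big)&\to-\Psi\big([X,X']\cdot\Pi+\zeta_a\bE^a\big),\nonumber\\
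\epsilon^{abc}\la(\kappa-\Psi)\xi'_a,D_b\xi_c\ra&\to-\Psi(D_a\Xi^a).
\end{align}
The second line uses $\epsilon^{abc}D_aD_b\xi_c=\bB^c\cdot\xi_c$ and the invariance of $\kappa$. The third follows by inserting Eq.(\ref{xi}) for $\nu$ and $\nu'$. In the fourth, the $\kappa$ term is a total derivative. The sum is
\begin{equation}
\{C,C'\}\simeq\cG[[X,X']]+\int\big[\la M^a,\zeta_a\ra-\Psi(D_a\Xi^a)\big].
\label{CC}
\end{equation}

To treat the last term we divide $\Xi^a$ by $\bE^a$. Since $\xi$ and $\xi'$ have no level-0 part, they annihilate $U$ under multiplication. In particular $\xi'_a\Pi=0$, and so $\xi'_a(X\cdot\Pi)=-(X\cdot\xi'_a)\Pi$. Therefore
\begin{equation}
\epsilon_{abc}\Xi^b\bE^c=\xi'_a(\xi_b\bE^b)-\xi_a(\xi'_b\bE^b)=\zeta_a\Pi=\zeta_{a(0)}\Pi .
\label{cross}
\end{equation}
The right-hand side has level 3, while $\Xi^a$ starts at level 2. Applying (B) to $\Xi^a_{(2)}$, we obtain
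\begin{equation}
\Xi^a=\Lambda\bE^a+\rho^a,\qquad\Lambda=\Lambda^It^I,\qquad\rho^a\in U,\qquad
\epsilon_{abc}\rho^b\bE^c=\zeta_{a(0)}\Pi .
\label{div}
\end{equation}
The Bianchi identity in the form $D_aK^a=\kappa D_a\bE^a$ gives
\begin{equation}
-\int\Psi\big(D_a(\Lambda\bE^a)\big)
=\int\big[\la M^a,D_a\Lambda\ra+\la(\kappa-\Psi)\Lambda,D_a\bE^a\ra\big].
\label{Bianchi}
\end{equation}
By Eq.(\ref{Psif}), $(\kappa-\Psi)\Lambda=(-\Lambda^I\phi^I_i,\,-\frac i2\Lambda^I\chi^A,\,\frac i2\Lambda^I)$. For this element the two terms of $\Psi(X\cdot\Pi)$ in Eq.(\ref{XPi}) cancel. Hence the last term of Eq.(\ref{Bianchi}) is the constraint $\cG[(\kappa-\Psi)\Lambda]$, and
\begin{equation}
\{C,C'\}\simeq\cG\big[[X,X']+(\kappa-\Psi)\Lambda\big]
+\int\big[\la M^a,\zeta_a+D_a\Lambda\ra-\Psi(D_a\rho^a)\big].
\label{master}
\end{equation}

As $D_a\Lambda$ has no level-0 part, only $\zeta_{a(0)}$ and $\rho^a$ can give terms outside $\cI_0$. From Eqs.(\ref{der}) and (\ref{Fierz}), $\zeta_{a(0)}$ has the form of $n_a$ in Eq.(\ref{ker}), with
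\begin{equation}
N=-\tfrac12(\mu^I\beta'^I-\mu'^I\beta^I),\qquad
N^a=-\tfrac i2\Delta^{-1}E^a_i(\mu^I\tau_i\beta'^I-\mu'^I\tau_i\beta^I).
\label{lapse}
\end{equation}
By (B) the last equation in (\ref{div}) has at most one solution. Using the identity below Eq.(\ref{Fierz}), we find it to be
\begin{equation}
\rho^a=-2i\,\Theta\,y\big(N^a\pi-iN\Delta^{-1}E^a_i\tau_i\pi\big).
\end{equation}
After a partial integration, Eq.(\ref{master}) thus reads
\begin{equation}
\{C,C'\}=\int(N\cH+N^a\cH_a)\quad{\rm mod}\ \cI_0,
\label{RL}
\end{equation}
where
\begin{align}
\cH&=e^i_a\big(\bB^{ia}-\phi^I_ip^{Ia}\big)+6i\lambda^2-\omega^{IABC}e_{aAB}P^{Ia}_C
-i\Delta^{-1}E^a_i\,\hat D_a\chi\,\tau_i\pi,\label{H}\\
\cH_a&=\epsilon_{abc}E^b_iM^{ic}+\hat D_a\chi\,\pi,\label{V}\\
\hat D_a\chi&=\partial_a\chi-\tfrac12\cA^i_a\chi\tau_i-i\psi^I_a\phi^I .\nonumber
\end{align}
The first three terms of $\cH$ add up to $e^i_aM^{ia}$.

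These are the Hamiltonian and vector constraints. Indeed, modulo $L$ we have $\cH_a=\la\bF_{ab},\bE^b\ra+\hat D_a\chi\,\pi$, so that $\int N^a\cH_a-\cG[N^a\bA_a]$ generates spatial diffeomorphisms. If the fermions vanish, $p^{Ia}={\sf e}^{Ia}+i{\sf b}^{Ia}$ in terms of the electric and magnetic fields, and
\begin{equation}
\cH=e^i_a\bB^{ia}-i\big[-6\lambda^2+\tfrac12e^i_ae^i_b({\sf e}^{Ia}{\sf e}^{Ib}+{\sf b}^{Ia}{\sf b}^{Ib})\big].
\end{equation}
This is the Einstein-Yang-Mills constraint with cosmological constant $-6\lambda^2$. Both $\cH$ and $\cH_a$ become polynomial when multiplied by a power of $\Delta$.

We can now complete the proof of (i). Let $\cI$ be defined like $\cI_0$, with $\cH$ and $\cH_a$ included. Eq.(\ref{RL}) shows that $\{\cI_0,\cI_0\}\subset\cI$. By Eq.(\ref{lapse}), the only brackets among $G,g,R,L$ which leave $\cI_0$ are those of $R^J$ and $L^J$ with the {\it same} index $J$. Conversely, for any one fixed $J$, these brackets give all four constraints $\cH,\cH_a$ modulo $\cI_0$.

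Let $S$ be a smeared $G_i$, $g^I$, $R^I$ or $L^I$, and choose $J\ne I$ in the last two cases. Then $\{S,R^J\}$ and $\{S,L^J\}$ lie in $\cI_0$. With no sum over $J$, the Jacobi identity gives
\begin{equation}
\{S,\{R^J,L^J\}\}=\{\{S,R^J\},L^J\}+\{R^J,\{S,L^J\}\}\in\cI .
\label{Jac}
\end{equation}
Therefore $\{\cI_0,\cI\}\subset\cI$. Next take $S$ in Eq.(\ref{Jac}) to be a smeared $\cH$ or $\cH_a$. By what has just been shown, the inner brackets on the right lie in $\cI$, and then so do the outer ones. Hence
\begin{equation}
\{\cI,\cI\}\subset\cI,
\label{closed}
\end{equation}
that is, the complete constraint algebra closes.

Let us turn to (ii). For $\beta=\beta'=0$, Eq.(\ref{CC}) is exact. In this case $\xi_a=-i\,t^I\mu^Ie_a\pi$ by Eq.(\ref{XPi}), and $\Xi^a=0$. If $X$ and $X'$ have only SUSY components, Eq.(\ref{coad}) gives $\zeta_a=\eta_a(\beta'')$ with $\beta''^I=i[X,X']^I\pi$. Writing $R[X]$ for $\cG[X]$ in this case, we obtain
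\begin{equation}
\{R[X],R[X']\}=\cG[[X,X']]+\int[X,X']^IZ^I,\qquad Z^I=i\pi L^I .
\label{RR}
\end{equation}
The last term agrees, including its coefficient, with the obstruction in Eq.(4.22) of \cite{Ts}. The further term proportional to $R$ in that equation comes only from the rescaling by $\Delta$.

Now restrict $X$ to the subalgebra Osp(2/2) defined by $\mu^3=\gamma^1=\gamma^2=0$, so that only $Z^3$ occurs in Eq.(\ref{RR}). The constraints $G_i$ and $g^I$ generate ordinary gauge transformations. The Jacobi identities for three $R$'s and for $\fg$ therefore imply
\begin{equation}
\sum_{\rm cyclic}\Big\{R[X_1],\int[X_2,X_3]^3Z^3\Big\}=0 .
\end{equation}
Take any constant spinor basis $(o,\iota)$ and arbitrary odd functions $f_1,f_2,f_3$. Let the only nonzero components of $X_1$, $X_2$ and $X_3$ be $\mu^1=f_1o$, $\mu^1=f_2\iota$ and $\mu^2=f_3o$, respectively. Then $[X_1,X_2]^3=[X_3,X_1]^3=0$, while $[X_2,X_3]^3$ is a nonzero multiple of $f_2f_3$. Thus $Z^3$ commutes with $R^1$, and likewise with $R^2$. It commutes with $G_i$ and $g^3$ by covariance. By Eq.(\ref{RR}) it then commutes with itself. Consequently the replacement $g^3\to g^3+Z^3$, which leaves $\cI$ unchanged, gives
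\begin{equation}
\{\hat\cG[X],\hat\cG[X']\}=\hat\cG[[X,X']],\qquad
\hat\cG[X]=\cG[X]+\int\gamma^3Z^3,
\end{equation}
exactly, for all $X,X'$ with values in Osp(2/2).

\section{Osp(3/2) gauge formulation}

The obstruction in Eq.(\ref{RR}) is proportional to $\pi$. In this section we show that $\pi$ can be set to zero by a left-handed SUSY transformation, and we identify the system which remains.

For $X=0$, Eqs.(\ref{xi}) and (\ref{flow}) give
\begin{equation}
\{\pi,L[\beta]\}=\tfrac i2\hat p^I\beta^I+O(PP\beta),\qquad\hat p^I=p^{Ia}e_a .
\label{dpi}
\end{equation}
We call a configuration {\it regular} if, at every point of $\Sigma$, the bodies of the three matrices $\hat p^I$ have no common null vector. As $\hat p^I_{AB}$ is symmetric, this is the condition for $\beta^I\mapsto\hat p^I\beta^I$ to be onto. It fails only where the body has the form $\hat p^I_{AB}=c^Io_Ao_B$, which is a four-dimensional cone in $\mathbb C^9$. The real codimension of this cone is $10>\dim\Sigma$, so regular configurations are open and dense among all smooth ones by transversality. For example, it suffices that at each point one of the Maxwell fields be non-null. A regular solution of the constraints is exhibited in Sec.5.

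Consider at each point the multiplication map
\begin{equation}
m:(\cP_2)^3\to\cP_4,\qquad m(\xi)=\xi_a\bE^a .
\end{equation}
By (A), solving level by level, $m$ is onto modulo $U$. The triples $\xi$ of Eq.(\ref{xi}) with $X=0$ are mapped to $\Theta\,y\hat p^I\beta^I+O(PP\beta)$. Hence $m$ is onto for regular fields. Its kernel then has $(18|18)-(14|14)=(4|4)$ even and odd components.

Let $\Gamma$ be the regular part of the constraint surface, and let $\Gamma_0$ be its slice $\pi=0$. On $\pi=0$, the constraints $G,g,R$ are the components of $D_a\bE^a$. The constraint $L=0$ means $M^{IAa}=0$. The constraints $\cH=\cH_a=0$ mean that $e^j_aM^{ia}$ is symmetric and traceless, so that it is cancelled by a suitable choice of $W_{ij}$. Conversely, if $K^a=\Psi\bE^a$ for some $\Psi$, then Eq.(\ref{Psif}) forces $\phi$ and $\omega$ to take the values assigned in Sec.2. Therefore $\Gamma_0$ is given by
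\begin{equation}
D_a\bE^a=0,\qquad\bB^a+\kappa\bE^a=\Psi\bE^a\quad\mbox{for some }\Psi,
\label{red}
\end{equation}
where $\chi$ is the level-3 component of $\Psi$. The second equation says that $\la K^a,\xi_a\ra=\Psi(m(\xi))$ for all $\xi$. Since $m$ is onto, it has at most one solution $\Psi$, and it has one precisely when $K^a$ annihilates $\ker m$.

Thus $\chi$ is a function of $(\bA,\bE)$ on $\Gamma_0$. We may identify $\Gamma_0$ with the surface in the $(\bA,\bE)$ phase space defined by the constraints
\begin{equation}
\cG_0[X]=\int\la X,D_a\bE^a\ra,\qquad
{\cal K}[\xi]=\int\la\bB^a+\kappa\bE^a,\xi_a\ra\quad(\xi_a\bE^a=0).
\label{redC}
\end{equation}
The last term of Eq.(\ref{kin}) vanishes on the slice, so this identification preserves the pulled-back symplectic form. In particular the brackets of $\bA$ and $\bE$ receive no correction, and
\begin{equation}
\{\cG_0[X],\cG_0[X']\}=\cG_0[[X,X']]
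\label{Osp}
\end{equation}
holds exactly for all $X,X'$ with values in Osp(3/2). The constraint $\cG_0$ is polynomial without any rescaling. The family ${\cal K}[\xi]$ is Osp(3/2) covariant because $m$ is.

The system (\ref{redC}) is first class. To see this, repeat the derivation of Eqs.(\ref{flow}) and (\ref{CC}) on $\Gamma_0$, with $\Pi=\nu=0$ and with the $\Psi$ which solves $M^a=0$. That derivation does not use $\xi_{a(0)}=0$ once $M^a=0$. Now $\epsilon_{abc}\Xi^b\bE^c=0$, and applying (B) level by level gives $\Xi^a=\Lambda\bE^a$ with $\Lambda\in\cP_2$. By Eq.(\ref{Bianchi}) the bracket vanishes on $\Gamma_0$.

It remains to show that nothing is lost or added by passing from $\Gamma$ to $\Gamma_0$. We call a vector a gauge direction if it is generated by the constraints. Two points lie on the same gauge orbit if they are joined by a path of regular fields tangent to gauge directions. The argument has three steps.

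First, the gauge directions tangent to $\Gamma_0$ are exactly those generated by Eq.(\ref{redC}). The $\pi$-dependent terms of the constraints are linear in $\pi$, so on $\Gamma_0$ they contribute only to $\delta\chi$. By (A), the remaining parts of $L,\cH,\cH_a$ are spanned by
\begin{equation}
\int\la M^a,\xi_a\ra=\int\big[\la K^a,\xi_a\ra-\Psi(m(\xi))\big],\qquad m(\xi)\in U .
\end{equation}
A general gauge direction at a point of $\Gamma_0$ therefore has $\delta\bA$ and $\delta\bE$ as in Eq.(\ref{flow}), with $M^a=0$, and $\delta\Pi=m(\xi)$. It is tangent to $\Gamma$ by Eq.(\ref{closed}). It is tangent to $\Gamma_0$ if and only if $m(\xi)=0$, and it is then the direction generated by $\cG_0[X]+{\cal K}[\xi]$.

Secondly, every orbit in $\Gamma$ meets $\Gamma_0$. Let $\mathfrak n$ be the nilpotent ideal of the Grassmann algebra. Suppose that $\pi$ takes values in $\mathfrak n^k$, which is always true for $k=1$. With $\hat p^I_0$ the body of $\hat p^I$, put
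\begin{equation}
\beta^I=2i\,\hat p_0^{I\dagger}\big(\hat p_0^J\hat p_0^{J\dagger}\big)^{-1}\pi .
\label{beta}
\end{equation}
This is smooth on $\Sigma$ by regularity. Hold $\beta$ fixed and follow the flow $T_\beta$ of $L[\beta]$ for unit time. The flow exists, because $\beta$ is nilpotent and its exponential series terminates. It preserves the constraints by Eq.(\ref{closed}), and it does not change the bodies of the fields. By Eq.(\ref{dpi}), the first-order change of $\pi$ is $-\pi$ modulo $\mathfrak n^{k+1}$, and the higher orders lie in $\mathfrak n^{2k}$. So the new $\pi$ takes values in $\mathfrak n^{k+1}$. Finitely many such steps define a smooth map $T:\Gamma\to\Gamma_0$. It moves each point along its orbit and is the identity on $\Gamma_0$.

Thirdly, two points of $\Gamma_0$ on the same orbit in $\Gamma$ are also joined by a gauge path inside $\Gamma_0$. Let $q(s)$ be a gauge path joining them in $\Gamma$, and let $\beta(s)$ be the parameter (\ref{beta}) along it. The derivative of $T_{\beta(s)}q(s)$ consists of two terms. One is the image of $dq/ds$ under $T_\beta$. The other is the integral over $0\le r\le1$ of the vector generated by $L[d\beta/ds]$ at $T_{r\beta}q$, transported by $T_{(1-r)\beta}$. Both are gauge directions, since these flows are canonical and preserve $\cI$. Repeating this for each step, we see that $Tq(s)$ is a gauge path in $\Gamma_0$ with the same end points.

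Hence the inclusion of $\Gamma_0$ in $\Gamma$ induces a bijection between the two spaces of gauge orbits which preserves the symplectic form. This proves the equivalence stated in (iii). It includes the dynamics, since time evolution on a closed $\Sigma$ is itself a gauge path. The number of phase-space degrees of freedom per point is
\begin{equation}
(36|40)-2\,(10|12)=(36|36)-2\,(10|10)=(16|16)
\end{equation}
before and after the gauge fixing, as it should be for the $N=3$ multiplet.

We add three comments. The first concerns the covariant form of the system (\ref{redC}). On $\Sigma\times\mathbb R$, let ${\cal E}=\frac12\epsilon_{abc}\bE^adx^b\wedge dx^c+dt\wedge\xi_adx^a$ be a $\cP_2$-valued two-form, and let $\Psi$ be an independent field. Then
\begin{align}
S&=\int_{\Sigma\times\mathbb R}\Big[\la\bF\wedge{\cal E}\ra+\tfrac12\la\kappa{\cal E}\wedge{\cal E}\ra-\tfrac12\Psi({\cal E}\wedge{\cal E})\Big]\nonumber\\
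&=\int dt\int\Big[\la\dot\bA_a,\bE^a\ra+\la\bA_t,D_a\bE^a\ra+\la K^a,\xi_a\ra-\Psi(\xi_a\bE^a)\Big].
\end{align}
The multiplier $\Psi$ imposes $\xi_a\bE^a=0$, so this cubic action is the canonical action of Eq.(\ref{redC}). For $\lambda\ne0$ it is, up to normalizations, the $N=3$ action of \cite{KN}. Our $(W,\omega,\phi,\chi)$ correspond to the multipliers $(\phi^{ABCD},\kappa^{aABC},\lambda^{ab},\zeta^A)$ there. This completes the proof of (iii). The multiplier $\zeta^A$ is the physical spin-1/2 field, and its kinetic term is absent because its momentum has been gauged away.

Next, wherever $\Psi-\kappa$ is invertible, all the constraints other than the Gauss law are solved by $\bE^a=(\Psi-\kappa)^{-1}\bB^a$. This is the $N=3$ counterpart of the solution of \cite{CJD}.

Lastly, regularity cannot be dropped from this construction. At a non-regular bosonic configuration the map $\beta^I\mapsto\hat p^I\beta^I$ fails to be onto at some point, so the gauge directions do not span all variations of $\pi$. The anti-de Sitter vacuum, where $p^{Ia}=0$, is of this type. The results of Sec.3 hold there as well.

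\section{Chern-Simons solution}

Let $\lambda\ne0$, so that $\kappa$ is invertible. We return to the whole phase space, with neither regularity nor gauge fixing assumed. By their definitions, $\phi$, $\hat K$, $\omega$, $M^a$ and $\hat D_a\chi$ are homogeneous and linear in $K^a$, $\chi$ and $\partial_a\chi$. Also $D_a\bE^a=\kappa^{-1}D_aK^a$. Thus every constraint, including $\cH$ and $\cH_a$, is a linear combination of $K^a$, $\chi$ and their first derivatives. Now the Chern-Simons functional
\begin{equation}
S_{\rm CS}=\tfrac12\int\epsilon^{abc}\big\la\bA_a,\kappa^{-1}\big(\partial_b\bA_c+\tfrac13[\bA_b,\bA_c]\big)\big\ra
\end{equation}
has the variation $\delta S_{\rm CS}=\int\la\delta\bA_a,\kappa^{-1}\bB^a\ra$. Regarded as a functional of $(\bA,\pi)$, $-S_{\rm CS}$ generates the Lagrangian surface $K^a=\chi=0$. It therefore solves the Hamilton-Jacobi equations of all the constraints.

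This surface contains regular solutions. For example, on the three-torus take $\cA^i_a=\delta^i_a$, $A^I_a=\delta^I_a$ and vanishing fermions. Then $E^a_i=-\delta^a_i/2\lambda^2$, and $\hat p^I$ is proportional to $\tau_I$.

In the quantum theory we take $\bA$ and $\pi$ to be diagonal, so that $\bE^a=-i\,\delta/\delta\bA_a$ and $\chi$ is a derivative with respect to $\pi$. We make the constraints polynomial by powers of $\Delta$, and order $K^a$ and $\chi$ to the right. The state
\begin{equation}
\Omega[\bA,\pi]=\exp\big(-iS_{\rm CS}[\bA]\big)
\end{equation}
is annihilated by $K^a$ and by $\chi$, and hence by all the constraints. In the representation in which $\chi$ is diagonal it reads $\delta[\chi]\exp(-iS_{\rm CS})$. As for $N\le2$ \cite{UGOP,TS}, this quantum statement is formal, since no regularization or inner product has been specified.

\section{Conclusions}

We have completed the constraints of $N=3$ chiral SUGRA by Eqs.(\ref{H}) and (\ref{V}) and proved that their algebra closes, as was expected in \cite{Ts}. The term which obstructs the closure of Osp(3/2) can be absorbed into one generator of an Osp(2/2) subalgebra on the whole phase space. For regular fields it is removed altogether by fixing two of the six left-handed SUSY constraints. The theory then becomes the pure Osp(3/2) gauge system (\ref{redC}), with the exact algebra (\ref{Osp}) and the polynomial action of \cite{KN}. In this form, Wilson loops of the graded connection are invariant under the Gauss, SU(2) gauge and right-handed SUSY transformations, just as for $N\le2$. We have also obtained a formal Chern-Simons solution of all the quantum constraints.

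The equivalence has been proved for the complex theory and for regular fields only. The gauge $\pi=0$ does not in general respect the reality condition relating $\pi$ to $\bar\chi$, so real solutions are represented by complex gauge transforms of themselves. The form of the reality conditions in this gauge remains to be found, as does the extension to $N\ge4$, where scalar fields appear.

\end{document}
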